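\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\newcommand{\floor}[1]{\left\lfloor #1\right\rfloor}
\newcommand{\ceil}[1]{\left\lceil #1\right\rceil}
\newcommand{\cinf}{c_{\infty}}
\newcommand{\cart}{\mathbin{\Box}}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}

\begin{document}
\title{Simple escape strategies for an infinitely fast robber on a grid}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kinnersley and Townsend proved that the number of cops needed to catch an infinitely fast robber on the $n\times n$ grid is $n-1$ or $n$, and that it is $n-1$ for odd $n\ge 3$. We prove this with one short counting argument in place of their case analysis. We also give a short, elementary proof of their bounds for the $n\times n\times n$ grid. It raises the lower bound from $0.7172n^2$ to $\frac34n^2-O(n)$, which is asymptotically sharp.
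\end{abstract}

\maketitle

\section{Introduction}

In the game of \emph{Cops and Robbers}, several cops are placed on the vertices of a graph $G$, possibly more than one to a vertex, and then a robber picks a vertex of his own. The two sides alternate turns with full information, cops first. In a turn, each member of the moving side either crosses one edge or stays put. The cops win if one of them reaches the robber's vertex, and the robber wins if this never happens. The game is due to Quilliot \cite{Qui78} and to Nowakowski and Winkler \cite{NW83}.

Fomin, Golovach, Kratochv\'il, Nisse, and Suchan \cite{FGKNS10} studied a robber who is faster than the cops. For results on grids when his speed is bounded, see also Balister, Bollob\'as, Narayanan, and Shaw \cite{BBNS17} and Gillott \cite{Gil25}. Our robber is \emph{infinitely fast}: in one turn he may run along any path that contains no cop. The least number of cops who can catch him on $G$ is written $\cinf(G)$.

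Mehrabian \cite{Meh12} found the order of magnitude of $\cinf$ for grids of fixed dimension. Kinnersley and Townsend \cite{KT22} sharpened this in two theorems. The first says that $\cinf(P_n\cart P_n)\in\{n-1,n\}$, with the value $n-1$ for odd $n\ge3$. The second says that, for large $n$,
\[
0.7172n^2<\cinf(P_n\cart P_n\cart P_n)\le(0.75+o(1))n^2,
\]
and they conjectured that $0.75$ is the right constant. In both theorems the difficulty lies in the lower bound, and we know of no proofs of these bounds other than theirs. We give simpler proofs of both theorems. We do not revisit their results on tori, hypercubes, or grids of dimension four or more.

Section \ref{sec:2D} treats the square grid. The robber of \cite{KT22} has one strategy for when some block of rows or columns is sparse, with further subcases inside a sector of the grid, and another for when the cops are evenly spread. In Theorem \ref{thm:2Dlower} he has a single rule, which selects his column from the column counts alone and his row from the row counts alone. If the cops could cut him off, then one count would show that his row holds more cops than his column. By symmetry, the reverse would hold too.

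Section \ref{sec:3D} treats the cubic grid. The proof in \cite{KT22} applies the isoperimetric theorem of Bollob\'as and Leader \cite{BL91} in turn to an octant, a quadrant, a half, and the whole grid, with numerical volume estimates at each stage. We replace all of this by a count of vertical lines through one well-chosen plane. The result, Theorem \ref{thm:3D}, is that $\cinf(P_n\cart P_n\cart P_n)=\frac34n^2+O(n)$, which proves the conjecture. Neither theorem uses any outside result. Section \ref{sec:future} lists some remaining questions.

Several ingredients are borrowed. The cop strategies, included for completeness, are essentially those of \cite{Meh12} and \cite{KT22}. The plan of keeping the robber in a distinguished component is used throughout \cite{KT22} and is akin to the havens of Seymour and Thomas \cite{ST93}. Hiding the robber in a thin, sparse tube in the sparser half of the cube is also an idea from \cite{KT22}.

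\section{Two-Dimensional Grids}\label{sec:2D}

The vertices of $P_n\cart P_n$ are the pairs $(x,y)\in\{1,\dots,n\}^2$, and $(x,y)$ lies in \emph{column} $x$ and \emph{row} $y$. We first recall how the cops win.

\begin{theorem}[\cite{Meh12,KT22}]\label{thm:2Dupper}
On $P_n\cart P_n$, a team of $n$ cops can catch the robber. For odd $n\ge3$, so can a team of $n-1$.
\end{theorem}

\begin{proof}
A team of $n$ cops fills row $1$ and advances one row per turn.

For odd $n\ge3$, put two cops on $(2i,2i)$ for each $1\le i\le(n-1)/2$. If the robber starts at $(j,j)$ with $j$ odd, then the pairs at $(j-1,j-1)$ and $(j+1,j+1)$, where these vertices exist, step onto all of his neighbors and catch him a turn later. Otherwise we may assume by symmetry that he starts in the region $y>x$. The pair at $(2i,2i)$ moves to $(2i-1,2i)$ and $(2i,2i+1)$, so that the cops fill the diagonal $y-x=1$. From then on, every cop who can increase her $y$-coordinate does so. The cops fill the diagonals $y-x=2,3,\dots,n-1$ in succession, and the robber cannot get past them.
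\end{proof}

Both of our lower bounds use the following terminology. A set of vertices is \emph{empty} if it holds no cop, and a \emph{component} is a component of the graph left after deleting the occupied vertices. Suppose that for each placement of the cops we have designated one component as the \emph{main component}. A vertex is \emph{safe} for a placement if, however the cops move next, it lies in the main component of the resulting placement.

\begin{lemma}\label{lem:safe}
If every placement of $k$ cops on $G$ has a safe vertex, then $\cinf(G)>k$.
\end{lemma}

\begin{proof}
The cops may all stay put, so a safe vertex lies in the current main component. The robber starts on a safe vertex. After each cop turn he is in the main component, and so he can run to a vertex that is safe for the new placement.
\end{proof}

With fewer than $n$ cops on $P_n\cart P_n$, some row and some column are empty. Since every row meets every column, all empty rows and columns lie in one component. We take this as the main component.

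\begin{theorem}\label{thm:2Dlower}
If $n\ge3$, then $\cinf(P_n\cart P_n)\ge n-1$.
\end{theorem}

\begin{proof}
Given a placement of $n-2$ cops, we find a safe vertex. As in the usual ballot arguments, let $a\in\{1,\dots,n\}$ be largest such that the first $a-1$ columns hold at least $a-1$ cops; note that $a=1$ qualifies. By this choice, and because there are $n-2$ cops in all,
\begin{enumerate}
\item[(i)] for $a\le t\le n$, columns $1,\dots,t$ hold at most $t-1$ cops, and hence columns $a,\dots,t$ hold at most $t-a$;
\item[(ii)] columns $a,\dots,n$ hold at most $n-a-1$ cops.
\end{enumerate}
By (ii), one of the columns $a+1,\dots,n$ is empty. Let $b$ be the first such column. Choose an empty row $d$ by the same rule, applied to rows. We claim that $v=(b,d)$ is safe.

Let the cops move. None can land on $v$, since its row and column were empty. Suppose that $v$ is now outside the main component. Let $(p,d),\dots,(q,d)$ be the maximal empty segment of row $d$ through $v$, and put $t=\min\{q+1,n\}$. Each of the columns $p,\dots,q$ now holds a cop, as otherwise $v$ would be joined to an empty column. Choose a cop to \emph{represent} column $x$ as follows.
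\begin{itemize}
\item If $p\le x\le q$, take a cop who is now in column $x$.
\item If $x$ is $p-1$ or $q+1$ and this column exists, take a cop who is now at $(x,d)$. Row $d$ was empty, so she moved vertically and thus started in column $x$.
\item If $a<x<p-1$, take a cop who started in column $x$. There is one because $a<x<b$.
\end{itemize}
These cops are distinct: those of the first two kinds are now in different columns and started in columns $\ge p-1$, while those of the third kind started in different columns $<p-1$. All of them started in columns $\le t$.

If $p=1$, then columns $1,\dots,t$ all have representatives, contrary to (i). So $p>1$. Next, the representatives of columns $a+1,\dots,t$ are $t-a$ cops who started in columns $a,\dots,t$. By (ii) we get $t<n$, so $q<n$. Thus the segment is blocked at both ends, and \emph{row $d$ now holds at least two cops}.

By (i), these $t-a$ representatives are the only cops who started in columns $a,\dots,t$. Since $a<b<q+1=t$, they include every cop who is now in column $b$. The only representative now in column $b$ is the one chosen for it, so \emph{column $b$ now holds exactly one cop}.

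The same argument with rows and columns exchanged shows that column $b$ now holds at least two cops. This contradiction proves that $v$ is safe, and Lemma \ref{lem:safe} applies.
\end{proof}

This gives the first theorem of Kinnersley and Townsend.

\begin{theorem}\label{thm:2D}
The number $\cinf(P_n\cart P_n)$ equals $n$ for $n\le2$, equals $n-1$ for odd $n\ge3$, and is $n-1$ or $n$ for even $n\ge4$.
\end{theorem}

\begin{proof}
The case $n=1$ is trivial. For $n=2$ the graph is a $4$-cycle, on which the robber evades a single cop by staying opposite her. Theorems \ref{thm:2Dupper} and \ref{thm:2Dlower} give the rest.
\end{proof}

\section{Three-Dimensional Grids}\label{sec:3D}

In this section $G=P_n\cart P_n\cart P_n$, with vertices $(x,y,z)\in\{1,\dots,n\}^3$. As in \cite{KT22}, lines in the $x$-, $y$-, and $z$-directions are called \emph{rows}, \emph{columns}, and \emph{shafts}, and a \emph{plane} is a copy of $P_n\cart P_n$ obtained by fixing $z$. Again we begin with the cops, who use the diagonal sweep of \cite{KT22}.

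\begin{theorem}\label{thm:3Dupper}
For every $n$, we have $\cinf(G)\le\ceil{3n^2/4}+n$.
\end{theorem}

\begin{proof}
Let $L_s$ be the set of vertices with $x+y+z=s$. Forgetting $z$ maps $L_s$ injectively into at most $n$ antidiagonals of the square grid. The antidiagonals have lengths $n,n-1,n-1,n-2,n-2,\dots$, so
\[
|L_s|\le\sum_{i=1}^n\left(n-\floor{i/2}\right)=\ceil{3n^2/4}.
\]
All cops start on the single vertex of $L_3$. Suppose that they fill $L_s$ and that the robber's coordinate sum exceeds $s$. One cop guards each vertex of $L_s$ while spare cops walk to the at most $n$ vertices of $L_{s+1}$ with $z=1$. Then every guard with $z<n$ increases her $z$-coordinate. The cops now fill $L_{s+1}$, and the robber is either caught or has coordinate sum exceeding $s+1$. He is caught by the time they fill $L_{3n}$.
\end{proof}

The lower bound needs two lemmas. The first is an elementary isoperimetric estimate in the plane. We claim no novelty for it (compare \cite{BL91}).

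\begin{lemma}\label{lem:plane}
With $c<n$ cops on $P_n\cart P_n$, at most $\binom c2$ unoccupied vertices lie outside the main component. In particular, the main component has more than $n^2/2$ vertices.
\end{lemma}

\begin{proof}
Shift the coordinates so that the axes are an empty row and an empty column. Let $(x,y)$ be unoccupied and outside the main component. Both straight routes from it to the axes are blocked, so there are cops at some $(x',y)$ and $(x,y')$ with $|x'|<|x|$ and $|y'|<|y|$. This unordered pair of cops determines $(x,y)$: in each coordinate, take the entry of larger absolute value. Hence there are at most $\binom c2$ such vertices. Finally, $\binom c2+c\le\binom n2<n^2/2$.
\end{proof}

The second lemma carries the main component of one plane along empty shafts to other planes.

\begin{lemma}\label{lem:slab}
Let $1\le h<n$, and suppose that $h+1$ consecutive planes of $G$ hold $T$ cops in all, where
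\[
T\le\sum_{i=1}^h(n-i)=\binom n2-\binom{n-h}2.
\]
Then a single component contains all but at most $T+\binom{n-h}2$ vertices of each of these planes. In particular, it contains more than half of each.
\end{lemma}

\begin{proof}
We have $T+\binom{n-h}2\le\binom n2<n^2/2$, and two components that each contain more than half of the same plane are equal. So it is enough to find such a component for any two adjacent planes $\Pi_0,\Pi_1$ among those given.

Number the other planes $\Pi_2,\dots,\Pi_h$ so that $\Pi_0,\dots,\Pi_i$ form a consecutive block for every $i$. Let $c_i$ be the number of cops in $\Pi_i$. By the bound on $T$, some $j\in\{1,\dots,h\}$ has $c_j\le n-j$. Take the largest such $j$, and let $K$ be the component that contains the main component of $\Pi_j$.

Consider the $n^2$ shafts, cut down to the block $\Pi_0\cup\dots\cup\Pi_j$. Each lies in $K$ unless it holds a cop or meets $\Pi_j$ in an unoccupied vertex outside the main component of $\Pi_j$. By Lemma \ref{lem:plane} and the maximality of $j$, the number of exceptions is at most
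\[
\sum_{i=0}^jc_i+\binom{c_j}2\le T-\sum_{i=j+1}^h(n-i)+\binom{n-j}2=T+\binom{n-h}2.
\]
Every other shaft supplies a vertex of $K$ in both $\Pi_0$ and $\Pi_1$.
\end{proof}

\begin{theorem}\label{thm:3D}
We have $\cinf(P_n\cart P_n\cart P_n)=\frac34n^2+O(n)$.
\end{theorem}

\begin{proof}
By Theorem \ref{thm:3Dupper}, only the lower bound remains. Let $n$ be large, and put
\[
m=\floor{n/2},\qquad h=m-2,\qquad k=\sum_{i=1}^h(n-i).
\]
Then $\frac38n^2-O(n)\le k\le\frac38n^2$. We apply Lemma \ref{lem:safe} with $2k$ cops.

\medskip
\emph{The main component.} The first $m-1$ planes and the last $m-1$ planes form two disjoint \emph{slabs}. Call a slab \emph{light} if it holds at most $k$ cops. At least one slab is light, and Lemma \ref{lem:slab} gives a component containing more than half of each of its planes. We take this as the main component.

We must check that if both slabs are light, then their components $K_1$ and $K_2$ agree. Say that the slabs hold $T_1$ and $T_2$ cops, and consider the $n^2$ shaft segments that join their facing planes. For $i=1,2$, at most $T_i+\binom{n-h}2$ segments end in slab $i$ at a vertex outside $K_i$. At most $2k-T_1-T_2$ segments have a cop strictly between the slabs. These bounds add up to
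\[
2k+2\binom{n-h}2=n(n-1)<n^2,
\]
so some empty segment joins $K_1$ to $K_2$, and $K_1=K_2$.

\medskip
\emph{A safe vertex.} Fix a placement. By symmetry we may assume that the first $m$ planes hold at most $k\le\frac38n^2$ cops. The first slab will then be light after any move.

Among $\floor{m/20}$ disjoint blocks of $20$ consecutive planes within the first $m$, some block $X$ holds at most $15n+O(1)$ cops. Among $\floor{n/20}$ disjoint $n\times20\times20$ boxes in $X$, some box $Y$ holds at most $300+O(1/n)$ cops, and hence at most $300$. A \emph{section} of a box is obtained by fixing $x$. As $n$ is large, $Y$ has three consecutive empty sections. Let $Y'$ be the central $n\times18\times18$ box of $Y$, and let $v$ be a vertex of $Y'$ in the middle one of these three sections. We claim that $v$ is safe.

After the cops move, $Y'$ holds at most $300$ cops, and its section through $v$ is empty. One of the $18^2=324$ rows of $Y'$ is therefore empty. Through this row, $v$ is joined to every empty section of $Y'$, and so to all but at most $300$ of its sections.

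The $18$ planes that meet $Y'$ hold only cops who started in $X$, so one of these planes, say $\Pi$, holds at most $\frac56n+O(1)$ cops. Thus $\Pi$ has more than $300$ empty columns. They meet different sections of $Y'$, so $v$ is joined to one of them. By Lemma \ref{lem:plane}, the component of $v$ contains more than half of $\Pi$. Since $\Pi$ belongs to the first slab, which is light, $v$ lies in the main component.

Hence $\cinf(G)>2k=\frac34n^2-O(n)$.
\end{proof}

As observed in \cite{KT22}, a lower bound on $\cinf$ is also one on treewidth. Every graph $H$ satisfies $\cinf(H)\le\mathrm{tw}(H)+1$ (see \cite{AM15}). Also, $\mathrm{tw}(G)$ is at most the pathwidth of $G$, which is $\floor{(3n^2+2n)/4}$ (see \cite{OS11}). Theorem \ref{thm:3D} therefore has the following consequence.

\begin{corollary}
The treewidth of $P_n\cart P_n\cart P_n$ is $\frac34n^2+O(n)$.
\end{corollary}

\section{Future Work}\label{sec:future}

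Our arguments leave the following questions open.

\begin{itemize}
\item Is $\cinf(P_n\cart P_n)=n$ for all even $n$, as conjectured in \cite{KT22}? Inequality (ii) in the proof of Theorem \ref{thm:2Dlower} can fail with $n-1$ cops, and that proof makes no use of parity.

\item What are the linear terms in the cop number and the treewidth of $P_n\cart P_n\cart P_n$? For the torus $C_n\cart C_n$, Gima, Morimoto, Okada, and Otachi \cite{GMOO26} recently found the exact treewidth by studying the largest components left by small vertex sets.

\item Does Lemma \ref{lem:slab} have an analogue that gives the leading constant of $\cinf$ for grids of every fixed dimension?
\end{itemize}

\end{document}
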